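\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\lvr}{lvr}
\DeclareMathOperator{\absconv}{absconv}

\title[An elementary bound for the largest volume ratio]
{An elementary proof of the lower bound for the largest volume ratio of a convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galicer, Merzbacher and Pinasco proved that for each convex body
$K\subset\R^n$ some convex body $L$ satisfies
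$$\vr(K,L)\ge c\sqrt n,$$
where $\vr$ is the volume ratio and $c>0$ is an absolute constant. Their
argument rests on Chevet's inequality and on either Milman's $M$-position or
Klartag's isomorphic slicing theorem. We give a short proof from first
principles, which uses none of these results and no duality. It also gives the
high probability form of the theorem and an explicit constant. The main point
is that a suitable ellipsoid can be found by starting from any large ball and
repeatedly halving its volume radius, at a summable cost.
\end{abstract}

\maketitle

\section{Introduction}

A basic way to study a convex body is to fill as much of it as possible with an
affine copy of a model body, such as a ball, a cube or a simplex. The quality of
the best filling of $K\subset\R^n$ by a copy of $L\subset\R^n$ is recorded by the
\emph{volume ratio}
$$\vr(K,L):=\inf\left\{\left(\frac{|K|}{|f(L)|}\right)^{\frac1n} :
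f \text{ is affine and invertible, } f(L)\subset K\right\},$$
where $|\cdot|$ is Lebesgue measure. Taking the least favourable model gives the
\emph{largest volume ratio} $\lvr(K):=\sup_L\vr(K,L)$.

Giannopoulos and Hartzoulaki \cite{GH} bounded $\lvr(K)$ from above by
$C\sqrt n\log(n+1)$, and this was recently lowered to $C\sqrt{n\log(n+1)}$ in
\cite{GMP26}. Lower bounds valid for all $K$ come from the random polytopes of
Gluskin \cite{Gl}. With them Khrabrov \cite{Kh} reached the order
$\sqrt{n/\log\log n}$, and Galicer, Merzbacher and Pinasco
\cite[Theorem 1.1]{GMP} reached the order $\sqrt n$, which is attained by the
Euclidean ball. See \cite{GLMP} for a version involving projections. The purpose
of this note is to give an elementary proof of the theorem of \cite{GMP}.

\begin{theorem}\label{main}
Every convex body $K\subset\R^n$ admits a centrally symmetric polytope $L$ with
at most $4n$ vertices such that
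$$\vr(K,L)\ge c\sqrt n,\qquad c=10^{-11}.$$
In particular, $\lvr(K)\ge c\sqrt n$.
\end{theorem}

As in \cite{GMP}, a Gluskin polytope works with probability at least
$1-e^{-n^2}$; this is Theorem~\ref{main proba} below.

The proof in \cite{GMP} has two parts. The first is a union bound over a net of
operators from $\ell_2^n$ to the normed space defined by $K$, and the size of the
net is controlled by Chevet's inequality. The second, which carries the real
difficulty, replaces $K$ by a body containing a ball of comparable volume. This
is done by quoting Klartag's isomorphic slicing theorem \cite{Kl} together with
the Blaschke--Santal\'o and Bourgain--Milman \cite{BM} inequalities or, following
a suggestion of Giannopoulos and Litvak, by quoting Milman's $M$-position
\cite{Mi86}. Today one could quote instead the short proofs of the slicing
theorem in \cite{KL,KM}. These depend, respectively, on stochastic localization
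with a strong thin-shell estimate, and on the regularity theory of optimal
transport.

We keep the union bound, which is the scheme of \cite{Gl,Kh,GMP}, as well as the
idea of adding a ball to the body. We take the net in the ordinary operator norm,
and then Chevet's inequality is no longer needed. The main simplification concerns
the second part, where all the theorems just listed are replaced by one change of
variables and Markov's inequality (Lemma~\ref{shrink}), followed by the summation
of a geometric series (Proposition~\ref{ellipsoid}).

The statement of Proposition~\ref{ellipsoid} is a form of Milman's theorem
\cite{Mi86}, and the change of variables is Klartag's \cite{Kl}. Klartag averages
the covariance determinant of exponential tilts over a multiple of the polar body
of $K-K$, so he needs the Bourgain--Milman inequality to bound the volume of that
set. Giannopoulos, Paouris and Vritsiou \cite{GPV}, in the work closest to this
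step, removed that input by proving the Bourgain--Milman inequality along the
way, using isotropic constants and duality of covering numbers. We average instead
over the polar of an \emph{enclosing ellipsoid}, whose volume is known exactly.
One such step gives only a partial improvement of the ellipsoid, but the step can
be repeated. Iterations of a similar kind appear in \cite{Mi88,Ku}. We are not
aware of an earlier occurrence of this variant of Klartag's argument.

\section{Preliminaries}

Convex bodies are compact convex sets with non-empty interior, and ellipsoids may
have any center. We write $B$ for the Euclidean unit ball of $\R^n$,
$\norm{x}_2$ for the Euclidean norm of a vector, and $\norm{T}$ for the Euclidean
operator norm of a matrix. Sets of $n\times k$ matrices are measured as subsets
of $\R^{nk}$. The set $\absconv\{v_1,\dots,v_N\}$ is the convex hull of the points
$\pm v_i$. Since $B$ contains a cube of side $2/\sqrt n$, we have
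$|B|^{1/n}\ge2/\sqrt n$. Note that $\vr(K,L)$ does not change when $K$ is replaced
by an invertible linear image.

We need three standard volume estimates, and we include their proofs. The first is
a weak inequality of Rogers--Shephard type \cite{RS}, proved in the manner of
Ruzsa's triangle inequality.

\begin{lemma}\label{difference}
If $P,Q\subset\R^n$ are convex bodies, then
$|P-Q|\,|P\cap Q|\le4^n|P|\,|Q|$.
\end{lemma}

\begin{proof}
If $z=p-q$ with $p\in P$ and $q\in Q$, then by convexity the set
$p+(P\cap Q)=z+q+(P\cap Q)$ lies in both $2P$ and $z+2Q$. Hence
\[
|P-Q|\,|P\cap Q|\le\int_{\R^n}|2P\cap(z+2Q)|\,dz=|2P|\,|2Q|.\qedhere
\]
\end{proof}

\begin{lemma}\label{polytope}
If $v_1,\dots,v_N\in B$ span $\R^n$, then
$|\absconv\{v_1,\dots,v_N\}|^{1/n}\le 2e^2N/n^2$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, applied in each facet, the polytope is the union of
the sets $\absconv\{v_i:i\in I\}$ with $\#I=n$. By Hadamard's inequality each of
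them has volume at most $2^n/n!$. Finally,
$\binom Nn\frac{2^n}{n!}\le(eN/n)^n(2e/n)^n$.
\end{proof}

The last estimate follows from the classical recursion for the volume of matrix
balls (compare \cite{Hua}).

\begin{lemma}\label{matrices}
Let $U_k$ be the set of $n\times k$ matrices $T$ with $\norm{T}\le1$. Then
$|U_n|\ge2^{-n^2}|B|^n$.
\end{lemma}

\begin{proof}
Let $2\le k\le n$. A matrix with first column $x$ and remaining block $Y$ belongs
to $U_k$ exactly when $I-xx^t-YY^t$ is positive semidefinite. For $\norm{x}_2<1$
this means that $Y\in(I-xx^t)^{1/2}U_{k-1}$. Since
$\det(I-xx^t)=1-\norm{x}_2^2$, we get
$$|U_k|=|U_{k-1}|\int_B(1-\norm{x}_2^2)^{\frac{k-1}2}\,dx\ge2^{-n}|B|\,|U_{k-1}|,$$
where we kept only the points with $\norm{x}_2^2\le\frac12$. As $U_1=B$, the claim
follows.
\end{proof}

\section{Lower bound for the largest volume ratio}

Let $X_1,X_2,\dots$ be independent and uniformly distributed on the unit sphere,
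and let $e_1,\dots,e_n$ be the standard basis. We work with Gluskin's polytopes
$$L^{(m)}:=\absconv\{e_1,\dots,e_n,X_1,\dots,X_m\},\qquad m\ge n.$$
By Lemma~\ref{polytope} they have small volume, so the task is to bound the
determinant of every map that sends $L^{(m)}$ into a given body. We first do this
for bodies $D$ such that $D+B$ is not much larger than $B$.

\begin{proposition}\label{union}
Let $D\subset\R^n$ be a convex body with $0\in D$ and $|D+B|\le a^n|B|$, where
$a>0$. With probability at least $1-e^{-n^2}$, every linear map $T$ with
$T(L^{(n)})\subset D$ satisfies $|\det T|^{1/n}<4ea^2$.
\end{proposition}

\begin{proof}
Put $W:=D+B$, $t:=4ea^2$ and
$$\MM:=\{T: Te_1,\dots,Te_n\in D,\ |\det T|\ge t^n\}.$$
Let $\NN$ be a maximal subset of $\MM$ whose mutual distances in the operator norm
exceed $1$. The sets $S+\frac12U_n$, $S\in\NN$, are disjoint and consist of
matrices with all columns in $W$. By Lemma~\ref{matrices},
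$$\#\NN\le\frac{|W|^n}{|\frac12U_n|}\le(4a)^{n^2}.$$

If $T\in\MM$ and $T(L^{(n)})\subset D$, choose $S\in\NN$ with $\norm{S-T}\le1$.
Then $SX_i\in D+B=W$ for all $i\le n$. Now fix $S\in\NN$. The convex set
$S^{-1}W$ contains the origin, so it contains the segments joining the origin to
its points on the sphere. Therefore
$$\mathbb P\{SX_i\in W\}\le\frac{|S^{-1}W|}{|B|}\le\left(\frac at\right)^n.$$
By independence, the probability that some $S\in\NN$ sends all of
$X_1,\dots,X_n$ into $W$ is at most $(4a)^{n^2}(a/t)^{n^2}=e^{-n^2}$.
\end{proof}

To apply this to an arbitrary body we need an ellipsoid which has comparable
volume and contains an exponentially large fraction of the body. The next lemma
shows how to improve an ellipsoid which is too big.

\begin{lemma}\label{shrink}
Let $A\subset\R^n$ be a convex body contained in an ellipsoid $\EE$, and let
$0<\eps\le\frac12$. Then there is an ellipsoid $\FF$ with
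$$|\FF|\le\eps^{-n}\sqrt{|A|\,|\EE|}\qquad\text{and}\qquad
|A\cap\FF|\ge e^{-4\eps n}|A|.$$
\end{lemma}

\begin{proof}
The statement is affinely invariant, so we may take $\EE=B$. For $\xi\in\R^n$ let
$\mu_\xi$ be the probability measure on $A$ with density proportional to
$e^{\langle\xi,x\rangle}$. Denote its barycenter by $b_\xi$ and its covariance
matrix by $\Sigma_\xi$. Differentiating
$\Lambda(\xi):=\log\int_Ae^{\langle\xi,x\rangle}dx$ gives
$\nabla\Lambda(\xi)=b_\xi$ and $\nabla^2\Lambda(\xi)=\Sigma_\xi$. The latter is
positive definite, so $\nabla\Lambda$ is injective, and it takes values in $A$
because $A$ is convex. Changing variables,
$$\int_{\eps nB}\det\Sigma_\xi\,d\xi=|\nabla\Lambda(\eps nB)|\le|A|.$$
Hence we can fix $\xi$ with $\norm{\xi}_2\le\eps n$ and
$\det\Sigma_\xi\le(\eps n)^{-n}|A|/|B|$. The ellipsoid
$$\FF:=\{x:\langle\Sigma_\xi^{-1}(x-b_\xi),x-b_\xi\rangle\le n/\eps\}$$
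has volume $(n/\eps)^{n/2}(\det\Sigma_\xi)^{1/2}|B|\le\eps^{-n}\sqrt{|A|\,|B|}$.

The quadratic function defining $\FF$ has mean $n$ with respect to $\mu_\xi$, so
Markov's inequality gives $\mu_\xi(\FF)\ge1-\eps\ge e^{-2\eps n}$. On the other
hand, $|\langle\xi,x\rangle|\le\eps n$ for $x\in A\subset B$, so the density of
$\mu_\xi$ is at most $e^{2\eps n}/|A|$. Thus
$e^{-2\eps n}\le e^{2\eps n}|A\cap\FF|/|A|$.
\end{proof}

\begin{proposition}\label{ellipsoid}
For every convex body $D\subset\R^n$ there is an ellipsoid $\EE$ with
$$|\EE|=8^n|D|\qquad\text{and}\qquad|D\cap\EE|\ge e^{-7n}|D|.$$
\end{proposition}

\begin{proof}
By downward induction we find, for every integer $k\ge3$, an ellipsoid $\EE_k$
with
$$|\EE_k|=2^{kn}|D|\qquad\text{and}\qquad
|D\cap\EE_k|\ge\exp\Big(-8n\sum_{j>k}2^{-j/2}\Big)|D|.$$
For all large $k$, a ball containing $D$ will do. Given $\EE_k$ with $k\ge4$,
apply Lemma~\ref{shrink} to $A=D\cap\EE_k\subset\EE_k$ with
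$\eps=2^{1-k/2}\le\frac12$. The resulting ellipsoid satisfies
$$|\FF|\le2^{(k/2-1)n}\,2^{kn/2}|D|=2^{(k-1)n}|D|,\qquad
|D\cap\FF|\ge\exp(-8n\,2^{-k/2})\,|D\cap\EE_k|.$$
Enlarge $\FF$, if necessary, to obtain $\EE_{k-1}$. Since
$8\sum_{j\ge4}2^{-j/2}=4+2\sqrt2<7$, we may take $\EE=\EE_3$.
\end{proof}

We can now prove the probabilistic form of the main result. Theorem~\ref{main} is
the case $m=n$, and $m=\lceil\delta n\rceil$ with $\delta\ge1$ fixed gives the
high probability statement of \cite[Section~3]{GMP}.

\begin{theorem}\label{main proba}
Let $K\subset\R^n$ be a convex body. With probability at least $1-e^{-n^2}$,
$$\vr(K,L^{(m)})\ge10^{-11}\,\frac nm\,\sqrt n\qquad\text{for all } m\ge n.$$
\end{theorem}

\begin{proof}
Let $D:=K-K$ and let $\EE$ be the ellipsoid given by Proposition~\ref{ellipsoid}.
Replacing $K$ by a linear image, we may assume that $\EE$ is a translate of $B$.
Lemma~\ref{difference}, applied to the pairs $(K,K)$ and $(D,\EE)$, gives
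$$|K|\ge4^{-n}|D|=32^{-n}|B|\qquad\text{and}\qquad
|D+B|=|D-\EE|\le(4e^7)^n|B|.$$
In particular $|K|^{1/n}\ge1/(16\sqrt n)$, and Proposition~\ref{union} applies
with $a=4e^7$.

Suppose that the event in that proposition occurs, and let $f(x)=y+Tx$ be an
invertible affine map with $f(L^{(m)})\subset K$. For
$x\in L^{(n)}\subset L^{(m)}$ we have $2Tx=f(x)-f(-x)\in D$. Hence
$|\det T|^{1/n}\le2ea^2=32e^{15}$. By Lemma~\ref{polytope},
$|L^{(m)}|^{1/n}\le4e^2m/n^2$. Therefore
$$\left(\frac{|K|}{|f(L^{(m)})|}\right)^{\frac1n}
\ge\frac1{16\sqrt n}\cdot\frac1{32e^{15}}\cdot\frac{n^2}{4e^2m}
=\frac{1}{2^{11}e^{17}}\,\frac nm\,\sqrt n,$$
and $2^{11}e^{17}<10^{11}$.
\end{proof}

\begin{remark}
The number $m$ enters only through the volume of $L^{(m)}$. When $m/n$ is large
one may replace Lemma~\ref{polytope} by the bound
$|L^{(m)}|^{1/n}\le C\sqrt{\log(2m/n)}/n$ of \cite{BF}, which is the one used in
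\cite{GMP}. The same event then gives
$\vr(K,L^{(m)})\ge c'\sqrt{n/\log(2m/n)}$, with $c'>0$ an absolute constant.
\end{remark}

\end{document}
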